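\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Disproving the Knight Move Conjecture by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Marengon disproved the Knight Move Conjecture by a machine
calculation of the Khovanov homology of a $38$-crossing knot. We give a proof
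that needs no computer. The knot comes from inserting a full twist into an
$8$-crossing diagram of the unknot. In the degrees that matter, the twist
replaces the Khovanov complex of that unknot by the kernel of a nilpotent
operator. This locates a class with no knight move partner, and that class
supports a Lee differential of bidegree $(1,8)$.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} assigns to a knot $K$ a bigraded vector space
$\Kh(K)=\bigoplus\Kh^{i,j}(K)$ whose graded Euler characteristic is the Jones
polynomial. We work over $\Q$. In Poincar\'e polynomials, $t$ records the
homological degree $i$ and $q$ records the quantum degree $j$. We put
$\delta=j-2i$, and write $\{m\}$ for raising $j$ by $m$.

\subsection{Knight moves}
The first tables of Khovanov homology led Bar-Natan, Garoufalidis and Khovanov to
the following prediction.

\begin{conjecture}[Knight Move Conjecture \cite{BN}]
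The Poincar\'e polynomial of $\Kh(K)$ has the form
\[
q^{s-1}+q^{s+1}+(1+tq^4)f(t,q),
\]
where $s$ is Rasmussen's invariant and $f$ has non-negative coefficients.
\end{conjecture}

In particular, if $\Kh^{i,j}(K)\neq0$ and $i\neq0$, then one of
$\Kh^{i-1,j-4}(K)$ and $\Kh^{i+1,j+4}(K)$ should be non-zero.

\subsection{Lee's spectral sequence}
Lee \cite{Lee} constructed a spectral sequence with $E_1=\Kh(K)$, whose
differential $d_n$ has bidegree $(1,4n)$ and whose limit lies in degree $i=0$.
The conjecture holds for $K$ when $d_1$ is the only non-zero differential.
Alishahi and Dowlin \cite{AD} proved that
\begin{equation}\label{eq:AD}
d_n\neq0\quad\Longrightarrow\quad
K\text{ has unknotting number at least }2n-1 .
\end{equation}

Manolescu and Marengon \cite{MM} found a knot that violates the conjecture and
has $d_2\neq0$. Their proof reads this off from a computer-generated table. The
later work we know of on such examples \cite{Sch,Lew} also relies on machine
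calculation.

This note gives a proof by hand. The only Khovanov homology of a non-trivial knot
that we quote is that of the $(3,4)$ torus knot. Several ingredients have earlier
sources. Lemma~\ref{lem:torus} is a short version of Sto\v{s}i\'c's induction
\cite{Sto}, and sharper bounds are due to Ren \cite{Ren}. The top homology of the
full twist was related to arc algebras by Rozansky \cite{Roz} and by Manolescu and
Neithalath \cite{MN}; the first half of Lemma~\ref{lem:kernel} is a form of that
description. The $\mathfrak{sl}_2$ action, and the annular homology of the braids
$\sigma_1\cdots\sigma_{n-1}$, are due to Grigsby, Licata and Wehrli \cite{GLW};
see also \cite{GW,HRW}. The closest argument to ours is Kegel's \cite{Keg}, which
resolves the crossings outside a full twist and uses the sum of the dots to
produce integral torsion. We prove what we need from these works directly.

\section{The counterexample}

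Let $\sigma_\ell$ be the positive braid generator. Its $0$-resolution is the
identity, and its $1$-resolution is the cup-cap $e_\ell$. Let $\gamma$ be the
two-strand clasp obtained from the four-strand braid $\sigma_1\sigma_3$ by joining
the two middle endpoints at the top, and likewise at the bottom. Write
$\gamma_\ell$ for this clasp placed on strands $\ell$ and $\ell+1$. On six
strands, set
\[
P=\text{closure of }\ \gamma_1\sigma_2\gamma_3\sigma_4\gamma_5,
\qquad
K=\text{closure of }\ (\sigma_1\cdots\sigma_5)^6\,
\gamma_1\sigma_2\gamma_3\sigma_4\gamma_5 .
\]
Thus $P$ is an $8$-crossing diagram in the annulus, and $K$ is obtained from it by
a positive full twist on six strands, three running in each direction. This is our
description of the knot of \cite{MM}; see Remark~\ref{rem:figure}.

The all-$0$ resolution of $P$ has six essential circles ($\bullet$) and three
inessential ones ($\circ$). The eight crossings join them in a path:
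\[
\bullet-\circ-\bullet-\bullet-\circ-\bullet-\bullet-\circ-\bullet
\]
Hence $P$ is an unknot in $S^3$, all its crossings are positive, and every edge of
its cube of resolutions is a merge. A resolution with $a$ ones has $9-a$ circles.

\begin{theorem}\label{thm:main}
The Knight Move Conjecture fails for $K$, and the Lee differential $d_2$ of $K$,
of bidegree $(1,8)$, is non-zero.
\end{theorem}

The theorem follows from three facts, which we prove in
Section~\ref{sec:groups}.

\begin{proposition}\label{prop:groups}
\textup{(a)} $\Kh(K)$ is supported in $\delta\geq-1$. \quad
\textup{(b)} $\Kh^{1,1}(K)\neq0$. \quad
\textup{(c)} $\Kh^{2,j}(K)=0$ for $j<7$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Kh^{1,1}(K)\neq0$, while $\Kh^{0,-3}(K)=\Kh^{2,5}(K)=0$. This
contradicts the conjecture.

In Lee's spectral sequence, no differential arrives in bidegree $(1,1)$, by (a),
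and $d_1$ vanishes there, by (c). Nothing survives in degree $i=1$, so $d_n$ is
non-zero on bidegree $(1,1)$ for some $n\geq2$. Changing one crossing in each
clasp turns $P$ into the closure of $e_1\sigma_2e_3\sigma_4e_5$. This is an unknot
contained in a ball in the solid torus, and it stays trivial after twisting. So
$K$ has unknotting number at most $3$, and \eqref{eq:AD} gives $n=2$.
\end{proof}

\begin{remark}\label{rem:figure}
In \cite{MM} the knot is specified by a figure, which was not available to us. We
reconstructed the word above from the text of that paper. As stated there, the
knot is a positive full twist on six strands of an $8$-crossing unknot, and three
crossing changes undo it. As a check, we computed the Jones polynomial of $K$ in
the skein module of the annulus. The result,
\[
q^{13}-q^{11}+q^{7}-2q^{5}+2q^{3}+q^{-1}-q^{-5}+2q^{-7}-3q^{-9}+2q^{-11}
+q^{-21}-2q^{-23}+q^{-25},
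\]
is the graded Euler characteristic of \cite[Table~1]{MM}. These checks are not a
substitute for comparing the word with the figure. The proof of
Theorem~\ref{thm:main}, for $K$ as defined here, does not use them.
\end{remark}

\section{The three groups}\label{sec:groups}

Let $V=\Q[X]/(X^2)$, with $1$ in quantum degree $1$ and $X$ in degree $-1$. Put
$x=q^{-2}$.

Given a diagram $D$ in the annulus, insert a positive full twist on the $n$
strands that cross a fixed radius. Let $G(D)$ be the Khovanov homology of the
result, graded as follows. The twist is graded as if $\lfloor n/2\rfloor$ of its
strands were reversed, so that $\lfloor n^2/2\rfloor$ of its crossings count as
negative. A crossing $\sigma$ of $D$, including a crossing of a clasp, contributes
$[\,1\to e\{1\}\,]$ in degrees $0,1$. A crossing $\sigma^{-1}$ contributes
$[\,e\{-1\}\to1\,]$ in degrees $-1,0$. For example, $\Kh(K)=G(P)\{8\}$.

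For an orientation with winding number $\omega$, the twist really has
$(n^2-\omega^2)/2$ negative crossings. Our grading therefore differs from the
usual one by a shift that does not depend on $n$, and $G(D)$ is unchanged by
isotopies of $D$ in the annulus. In particular, let $O_n$ consist of $n$
concentric circles. If $D$ is crossingless, with $n$ essential and $m$ inessential
circles, then
\begin{equation}\label{eq:flat}
G(D)\cong G(O_n)\otimes V^{\otimes m}.
\end{equation}

A subscript $T$ denotes the deformation over $\Q[T]$ in which $X^2=T$ and
$\deg T=-4$. Setting $T=1$ gives Lee homology. We use the following standard facts
about it \cite{Lee,Ras}.
\begin{itemize}
\item It has a basis $\{\s_o\}$ indexed by the orientations of the link. For
$G(D)$ with $D$ crossingless and $n$ even, $\s_o$ lies in homological degree
$-\omega(o)^2/2$.
\item A dot, that is, multiplication by $X$ at a point of the diagram, acts on
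$\s_o$ by $\pm1$. The sign is the checkerboard colour to the left of $o$ at that
point.
\item An isotopy, or a saddle that splits one component into two, sends $\s_o$ to
a non-zero multiple of the generator for the induced orientation.
\end{itemize}

\subsection{Torus links}

\begin{lemma}\label{lem:torus}
The homology $G(O_n)$ is supported in $i\leq0$ and $\delta\geq-n$. For
$n=0,2,4,6$ we have $G^{-1}(O_n)=0$, and the graded dimensions in degrees $0$ and
$-2$ are
\[
\begin{array}{c|l|l}
n & G^0(O_n) & G^{-2}(O_n)\\ \hline
0 & 1 & 0\\
2 & 1+x & x^2(1+x)\\
4 & 2+3x+x^2 & x^2(1+x)(3+x)\\
6 & 5+9x+5x^2+x^3 & x^2(1+x)(9+5x+x^2)
\end{array}
\]
Their total dimensions equal those of Lee homology. Finally, $G^i(O_2)=0$ for
$i<-2$, and $G^{-3}(O_4)$ is supported in $\delta\geq0$.
\end{lemma}

\begin{proof}
Let $S_m^\pm$ be the closure of the $m$-strand braid
$(\sigma_1\cdots\sigma_{m-1})^{\pm1}$. Write $g_n$ and $s_m^\pm$ for the
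Poincar\'e polynomials of $G(O_n)$ and $G(S_m^\pm)$, with $s_0^-=1$. For $m\geq1$,
let $p_{m,b}$ be the polynomial for $S_m^-$ surrounded by $b$ further circles.
Thus $p_{1,b}=g_{b+1}$ and $p_{m,0}=s_m^-$. Set $p_{0,b}=(1+x)g_b$.

Resolve the crossing $\sigma_m^{-1}$ of $S_{m+1}^-$. One resolution is $S_m^-$
with an extra essential circle. The other is $S_{m-1}^-$ with a kink, whose shift
$\{1\}$ cancels the $\{-1\}$ of the crossing; if $m=1$, it is an inessential
circle. The skein exact sequence gives, coefficient by coefficient,
\[
p_{m,b}\leq p_{m-1,b-1}+p_{m+1,b-1}\qquad(m,b\geq1).
\]
Iterating, we bound $g_n$ by a sum of terms $x^rs_m^-$ with $m+2r\leq n$.
Explicitly,
\begin{equation}\label{eq:upper}
\begin{aligned}
g_2&\leq(1+x)+s_2^-,\\
g_4&\leq(2+3x+x^2)+(3+x)s_2^-+s_4^-,\\
g_6&\leq(5+9x+5x^2+x^3)+(9+5x+x^2)s_2^-+(5+x)s_4^-+s_6^-.
\end{aligned}
\end{equation}

After twisting, both $S_{m+1}^-$ and $S_m^+$ become the torus knot $T(m,m+1)$.
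Comparing the grading shifts gives
\begin{equation}\label{eq:swap}
s_{m+1}^-=(tq^3)^{-2\lceil m/2\rceil}\,q^{2m-1}\,s_m^+ .
\end{equation}

The first assertion is clear for $n\leq1$. Suppose it holds up to $n$, and let
$1\leq m\leq n$. A resolution of $S_m^+$ with $a$ ones has $m-a$ circles, so
\eqref{eq:flat} shows that $s_m^+$ is supported in $i\leq m-1$ and
$\delta\geq-m$. By \eqref{eq:swap}, $s_{m+1}^-$ is supported in $i<0$ and
$\delta\geq-2$. Each term $x^rs_m^-$ in the bound for $g_{n+1}$ therefore has
$i\leq0$ and $\delta\geq-2r-m\geq-(n+1)$. This completes the induction.

It remains to inspect \eqref{eq:upper}. By \eqref{eq:swap},
$s_2^-=t^{-2}x^2(1+x)$. The part of $\Kh(T(3,4))$ in top homological degree is
$t^5(q^{15}+q^{17})$, by \cite{Tur}. Since $s_4^-$ is the polynomial of this knot
times $t^{-8}q^{-21}$, its top part is $t^{-3}(q^{-6}+q^{-4})$. In the cube of
$S_5^+$, the last vertex is reached by merging in a split unknot, which is
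surjective on homology. So $s_5^+$ is supported in $i\leq3$, and $s_6^-$ in
$i\leq-3$.

This proves the remaining assertions, with the entries of the table as upper
bounds. At $x=1$ these bounds are $1,2,6,20$ and $0,2,8,30$. These are the numbers
of orientations with $\omega=0$ and with $\omega=\pm2$. Khovanov homology is at
least as large as Lee homology in each degree, so the bounds are attained.
\end{proof}

\subsection{The full twist as a kernel}

For a resolution $D$ of $P$, let $R(D)$ be the tensor product of one copy of $V$
for each circle of $D$. Let $X_1,\dots,X_6$ be the dots on the six strands next to
the place where the twist is inserted, and put
\[
z=\sum_{\ell=1}^6(-1)^\ell X_\ell .
\]
This operator acts on $G(D)$ and on $R(D)$, and it commutes with saddles. With a
suitable choice of colouring, $z\,\s_o=\omega(o)\,\s_o$.

On $R(D)$, the dots on an inessential circle cancel, and those on an essential
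circle add up to $\pm X$. Regard each essential factor $V$ as the standard
representation of $\mathfrak{sl}_2$, with lowering operator $F=\pm X$, and let
$\mathfrak{sl}_2$ act trivially on the other factors. The \emph{weight} $w$ is
then the quantum degree of the essential factors. We have $z=F$ on $R(D)$, and
$z=F+TE$ on $R_T(D)$, where $E$ is the raising operator.

\begin{lemma}\label{lem:kernel}
For the resolutions $D$ of $P$ there are graded isomorphisms
\[
G^0(D)\cong\ker z,\qquad G^{-2}(D)\cong z(\ker z^3)\{-4\},
\]
which commute with the edge maps of the cube. The kernels are taken in $R(D)$.
\end{lemma}

\begin{proof}
Fix $h\in\{0,-2\}$. By Lemma~\ref{lem:torus} and \eqref{eq:flat}, the dimension of
$G^h(D)$ equals the rank of $G^h_T(D)$. Hence $G_T^h(D)$ is free, and its
reduction modulo $T$ is $G^h(D)$.

\emph{A functional.} By the table, $G^h_T(O_6)$ has a single generator in the
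lowest degree in which it has any. Let $\varphi\colon G_T^h(O_6)\to\Q[T]$ be the
homogeneous functional that sends this generator to $1$. Up to a scalar it is the
only functional of its degree, so every graded automorphism preserves it up to a
scalar. Now isotopies realise all permutations of the components of $T(6,6)$.
Moreover, the automorphism $(-1)^{j/2}$ anticommutes with the dots, so it
exchanges the lines of $\s_o$ and $\s_{-o}$. Together these automorphisms act
transitively on the lines of the Lee generators of degree $h$. Therefore, at
$T=1$, we have $\varphi(\s_o)\neq0$ for all these generators.

\emph{A chain map.} We work in the category of dotted cobordisms \cite{BN2} over
$\Q[T]$. For a crossingless tangle $\beta$, closing up a morphism $\beta\to1$ and
applying the counit $\varepsilon\colon R_T(O_6)\to\Q[T]$ identifies
$\Hom(\beta,1)$ with the dual of the module assigned to the closure of $\beta$. So
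the complex of maps from the full twist to the identity tangle is dual to the
complex that computes $G_T(O_6)$. Since $\Q[T]$ is a principal ideal domain,
$\varphi$ is represented by a cocycle, which is a chain map $f$ from the full
twist to the identity. Gluing $f$ to a resolution $D$ gives
\[
f_D\colon G_T^h(D)\longrightarrow R_T(D).
\]
These maps commute with dots and saddles, and $\varepsilon f_{O_6}=\varphi$. By
the table, their quantum degree is $0$ for $h=0$, and $4$ for $h=-2$.

\emph{Injectivity.} By freeness we may set $T=1$. The dots have distinct joint
eigenvalues on the Lee generators of $O_6$, and $f_{O_6}$ kills none of these
generators. So $f_{O_6}$ is injective. The same follows for the all-$0$
resolution, which is $O_6$ with three small circles added. Any other $D$ is
connected to the all-$0$ resolution by saddles that split components. These are
injective on Lee homology and commute with $f$, so $f_D$ is injective.

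\emph{The image.} Since $z\,\s_o=\omega(o)\,\s_o$, the image of $f_D$ lies in
\[
N=\ker z\quad(h=0),\qquad N=\ker(z^2-4T)\quad(h=-2).
\]
In both cases $N$ is a direct summand of the $\Q[T]$-module $R_T(D)$. Decompose
$R(D)$ into irreducible representations $W_{2k}$, of highest weight $2k$. At
$T=1$, the eigenvalues of $F+E$ on $W_{2k}$ are the weights of $W_{2k}$, each
occurring once.

For $h=0$, each $W_{2k}$ thus contributes rank one to $N$. Modulo $T$ this
contribution lies in $\ker F$, so it is the lowest weight line, of graded
dimension $x^k$. For $h=-2$, the summand $W_0$ contributes nothing, and every
other $W_{2k}$ contributes rank two. Modulo $T$ this lies in $\ker F^2$, so it
consists of the two lowest weight lines, of graded dimension $x^{k-1}(1+x)$. Hence
$N/TN$ is $\ker z$ for $h=0$, and $z(\ker z^3)$ for $h=-2$. Finally,
\[
V^{\otimes2}=W_0+W_2,\qquad V^{\otimes4}=2W_0+3W_2+W_4,\qquad
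V^{\otimes6}=5W_0+9W_2+5W_4+W_6 .
\]
Comparison with the table shows that $G^h_T(D)$ and $N$ have the same graded
dimension, after the shift by the degree of $f_D$. So the injection $f_D$ maps
onto $N$. Reducing modulo $T$ proves the lemma.
\end{proof}

\subsection{The cohomology of the kernels}

Let $C=\bigoplus_D R(D)\{a+8\}$ be the Khovanov complex of the unknot diagram $P$,
where $a$ is the number of ones in $D$. Its cohomology is $V$, in degree $0$. The
chain map $z$ acts on this cohomology by zero, because $P$ has winding number zero
and its deformed homology is free. From now on, kernels, images and cokernels of
powers of $z$ are taken in $C$.

\begin{lemma}\label{lem:cohomology}
We have $H^1(\ker z)\cong V\{2\}$. For $r\geq1$ and $a\geq2$, the group
$H^a(\ker z^r)$ is supported in $\delta\geq r+2$.
\end{lemma}

\begin{proof}
The differential of a cube of resolutions in the annulus is the sum of a part
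$\partial_0$ that preserves the weight and a part that lowers it. The cohomology
of $\partial_0$ is the annular Khovanov homology $\AKh$. We first show that
\begin{equation}\label{eq:annular}
H(C,\partial_0)\text{ is supported in }\delta-w\geq5 .
\end{equation}

Consider $S_n^+$, with each crossing graded as $[\,1\to e\{1\}\,]$. A resolution
cuts $\{1,\dots,n\}$ into consecutive blocks. Each block gives one circle, which
is essential exactly when the block has odd size. Write the labels $1$ and $X$ as
monomials in
\[
B=\Q[u,v_+,v_-]/(v_+^2,v_-^2).
\]
On a block of size $2p+1$ they are $u^pv_+$ and $u^pv_-$. On a block of size $2p$
they are $u^p$ and $u^{p-1}v_+v_-$. Then $\partial_0$ multiplies adjacent labels,
so the cube is a summand of the bar complex of $B$. Give $u$ and $v_\pm$ degree
one. Checking each type of block, we find
\[
\delta-w=2\,(\text{number of blocks}-\text{total degree of the labels}).
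\]
The algebra $B$ is Koszul, being a tensor product of $\Q[u]$ and two copies of
$\Q[v]/(v^2)$. This says that its bar homology lies where the right-hand side is
zero. So $\AKh(S_n^+)$ is supported in $\delta=w$. By the K\"unneth formula, so is
the annular homology of any concentric union of such diagrams.

Now $P$ is obtained from $S_{12}^+$ by replacing $\sigma_2$, $\sigma_6$ and
$\sigma_{10}$ with $e_2$, $e_6$ and $e_{10}$. If instead each of these three
crossings is kept or is replaced by the identity, we get a concentric union as
above. At any one of them there is an exact sequence
\[
\AKh^i(1)\longrightarrow\AKh^i(e)\{1\}\longrightarrow\AKh^{i+1}(\sigma).
\]
So the bound $\delta-w\geq0$ passes from the outer terms to the middle one.
Applying this at the three crossings in turn gives the bound for $\AKh(P)\{3\}$.
Since $C$ carries the shift $\{8\}$, this proves \eqref{eq:annular}.

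Next, filter $\coker z^r$ by weight. The graded piece of weight $w$ is the
cokernel of the $\partial_0$-chain map $z^r\colon C_{w+2r}\to C_w$. By the
representation theory of $\mathfrak{sl}_2$, this map is surjective for $w\leq-r$
and injective for $w>-r$. In the second case, the long exact sequence and
\eqref{eq:annular} show that the cohomology of the cokernel has $\delta\geq5+w$.
Hence
\begin{equation}\label{eq:coker}
H(\coker z^r)\text{ is supported in }\delta\geq6-r .
\end{equation}

Finally, we use the short exact sequences
\[
0\to\ker z^r\to C\to(\im z^r)\{2r\}\to0,\qquad
0\to\im z^r\to C\to\coker z^r\to0 .
\]
The cohomology of $C$ vanishes in positive degrees. So for $a\geq2$, the group
$H^a(\ker z^r)$ is a quotient of $H^{a-2}(\coker z^r)\{2r\}$. By \eqref{eq:coker}
it has $\delta\geq(6-r)+2r-4=r+2$.

For $r=1$, the group $H^0(\coker z)$ lies in $j\geq5$, so the map to it from
$H^0(C)=V$ is zero. Thus $H^0(\im z)=V$, and $H^1(\ker z)$ is the cokernel of the
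zero map $z\colon V\to V\{2\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:groups}}

Resolve the eight crossings of $K$ that lie outside the twist. This gives a
spectral sequence that preserves the quantum degree,
\[
E_1^{a,h}=\bigoplus_{D\text{ with }a\text{ ones}}G^h(D)\{a+8\}
\quad\Longrightarrow\quad\Kh^{a+h}(K).
\]
By Lemma~\ref{lem:torus}, the rows $h>0$ and $h=-1$ vanish. By
Lemma~\ref{lem:kernel},
\[
E_2^{a,0}=H^a(\ker z),\qquad E_2^{a,-2}=H^a\bigl(z(\ker z^3)\bigr)\{-4\}.
\]

(a) A resolution with $a$ ones has $9-a$ circles. By Lemma~\ref{lem:torus} and
\eqref{eq:flat}, it contributes only in $\delta\geq-(9-a)+8-a=-1$.

(b) By Lemma~\ref{lem:cohomology}, $E_2^{1,0}=V\{2\}$ has a non-zero class with
$j=1$. No differential hits this class, because it lies in the top row. Any
differential leaving it would land in $\delta=-3$, where $E_1$ vanishes. So it
survives to $\Kh^{1,1}(K)$.

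(c) We check that each term with $a+h=2$ is supported in $j\geq7$.
\begin{itemize}
\item For $E_2^{2,0}$, this is Lemma~\ref{lem:cohomology} with $r=1$.
\item The term $E_1^{3,-1}$ is zero.
\item Since $z(\ker z^3)\cong(\ker z^3/\ker z)\{-2\}$, there is an exact sequence
\[
H^4(\ker z^3)\{-6\}\longrightarrow E_2^{4,-2}\longrightarrow H^5(\ker z)\{-6\}.
\]
By Lemma~\ref{lem:cohomology}, both outer terms lie in $j\geq13-6=7$.
\item For $a=5$ there are four circles, and $G^{-3}(D)=0$ unless all of them are
essential. In that case Lemma~\ref{lem:torus} gives $\delta\geq0+8-5=3$, that is,
$j\geq7$.
\item For $a\geq6$ there are at most two essential circles, so $G^{2-a}(D)=0$.
\qed
\end{itemize}

\begin{remark}
The proof of Proposition~\ref{prop:groups} also applies when $P$ is the closure of
$\sigma_1\sigma_2\gamma_3\sigma_4\sigma_5$. A resolution then has $7-a$ circles
and carries the shift $\{a+6\}$, and \eqref{eq:annular} follows from $S_8^+$ by
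replacing $\sigma_4$ with $e_4$. This gives a counterexample with a $36$-crossing
diagram.
\end{remark}

Manolescu and Marengon asked whether every $d_n$ is non-zero for some knot. The
argument above suggests where to look.

\begin{question}
Let $\ell=2n-1$, and insert a positive full twist on $2\ell$ strands into the
closure of $\gamma_1\sigma_2\gamma_3\cdots\sigma_{2\ell-2}\gamma_{2\ell-1}$. Is
$d_n$ non-zero on bidegree $(1,1)$ for the resulting knot?
\end{question}

\begin{thebibliography}{99}

\bibitem{AD}
A.~Alishahi and N.~Dowlin, \emph{The Lee spectral sequence, unknotting number, and
the knight move conjecture}, Topology Appl. \textbf{254} (2019), 29--38.

\bibitem{BN}
D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial},
Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

\bibitem{BN2}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol.
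\textbf{9} (2005), 1443--1499.

\bibitem{GW}
E.~Gorsky and P.~Wedrich, \emph{Evaluations of annular Khovanov--Rozansky
homology}, arXiv:1904.04481.

\bibitem{GLW}
J.~E. Grigsby, A.~M. Licata and S.~M. Wehrli, \emph{Annular Khovanov homology and
knotted Schur--Weyl representations}, Compos. Math. \textbf{154} (2018), 459--502.

\bibitem{HRW}
M.~Hogancamp, D.~E.~V. Rose and P.~Wedrich, \emph{A Kirby color for Khovanov
homology}, arXiv:2210.05640.

\bibitem{Keg}
M.~Kegel, \emph{Every torsion appears in Khovanov homology}, arXiv:2612.28927.

\bibitem{Kh}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J.
\textbf{101} (2000), 359--426.

\bibitem{Lee}
E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math.
\textbf{197} (2005), 554--586.

\bibitem{Lew}
L.~Lewark, \emph{Smoothly slice knots with Alexander polynomial 1 and high
unknotting number}, arXiv:2507.15592.

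\bibitem{MM}
C.~Manolescu and M.~Marengon, \emph{The Knight Move Conjecture is false}, Proc.
Amer. Math. Soc. \textbf{148} (2020), 435--439.

\bibitem{MN}
C.~Manolescu and I.~Neithalath, \emph{Skein lasagna modules for 2-handlebodies},
J. Reine Angew. Math. \textbf{788} (2022), 37--76.

\bibitem{Ras}
J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math.
\textbf{182} (2010), 419--447.

\bibitem{Ren}
Q.~Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem{Roz}
L.~Rozansky, \emph{A categorification of the stable $SU(2)$
Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$},
arXiv:1011.1958.

\bibitem{Sch}
D.~Sch\"utz, \emph{A note on the $X$-torsion order of a knot}, arXiv:2412.05156.

\bibitem{Sto}
M.~Sto\v{s}i\'c, \emph{Khovanov homology of torus links}, Topology Appl.
\textbf{156} (2009), 533--541.

\bibitem{Tur}
P.~Turner, \emph{A spectral sequence for Khovanov homology with an application to
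$(3,q)$-torus links}, Algebr. Geom. Topol. \textbf{8} (2008), 869--884.

\end{thebibliography}

\end{document}
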